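\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Diffraction by a Veselago lens of finite size and its limiting resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scalar diffraction problem for a Veselago lens of thickness $d$ and finite
radius $W$, held in an absorbing barrel, is solved in the limit of small loss
$\delta$. We prove that this bounded device is a superlens at any wavelength and
any radius. Near the axis it acts as a sharp filter whose cutoff wave number is,
to leading order, $d^{-1}\ln(1/\delta)\prod_{j\ge1}\tanh^2(\pi jW/d)$. It remains
a superlens when both faces are covered by opaque diaphragms with arbitrarily
small holes. The diaphragms leave the limiting image unchanged and multiply the
cutoff by an explicit factor. The smearing of the focus of a point source is
found in closed form.
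\end{abstract}
\maketitle

Veselago \cite{ve} noticed that a flat slab of a left-handed material (LHM) with
$\epsilon=\mu=-1$ brings the rays from a nearby point source to a focus. Pendry
\cite{pe} argued that the slab also restores the evanescent waves and is therefore
a superlens with unlimited resolution. Pokrovsky and Efros \cite{po} extended
Kirchhoff's integral to the LHM and obtained a different answer. For the source
$e^{ikR}/R$ they found the field $i\sin(k\rho)/\rho$ in the focal plane, where
$\rho$ is the distance from the axis. The width of such a focus is of the order
of the wavelength.

For an infinite slab this disagreement is now understood. If
$\epsilon=\mu=-1+i\delta$, a slab of thickness $d$ transmits transverse wave
numbers up to about $\Lambda/d$, where $\Lambda=\ln(1/\delta)$ \cite{sm}. Kuhta,
Podolskiy, and Efros \cite{ku} showed that the limits $\delta\to0$ and
$kd\to\infty$ do not commute. The first gives Pendry's result and the second
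gives the diffraction result.

The calculation of this cutoff treats each plane wave separately, which is
impossible when the lens has a rim. Yet it is the rim that sets the resolution of
an ordinary lens. Simulations of finite LHM slabs show that the amplified waves
scatter at the ends and distort the image \cite{ch}. Since the amplification is
unbounded as $\delta\to0$, it is not even clear that the image has a limit. We
know of no earlier proof that a bounded Veselago lens is a superlens at finite
wavelength, and of no formula for its resolution.

In this paper we give such a proof and such a formula for the following device.
Write ${\bf r}=(x,z)$ with $x\in\mathbb R^2$, $\rho=|x|$, and put $b=d/2$. The
lens $G=\{\rho<W,\ |z|<b\}$ has $\epsilon=\mu=-1+i\delta$. It is held in a barrel
$M=\{W<\rho<W_1,\ |z|<b\}$, whose $\epsilon$ and $\mu$ are any fixed constants
with positive imaginary parts. The rest of space is vacuum. The faces carry opaque
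diaphragms $\Gamma=\{L\le\rho\le W,\ |z|=b\}$ with holes of radius $L$,
$0<L\le W$. The case $L=W$ is the lens without diaphragms. As in Ref.~\cite{po}
the field is scalar, but we take the exact outgoing solution of
\begin{equation}\label{helm}
\nabla\cdot(\mu^{-1}\nabla u)+k^2\epsilon u=-f,\qquad u|_\Gamma=0 .
\end{equation}
The object plane is $z=-d$ and the image plane is $z=d$. All limits are taken as
$\delta\to0$ at fixed $k>0$ and fixed geometry. The letters $c,C$ denote positive
constants independent of $\delta$.

We first find the limiting field. Then we show that near the axis the lens has
the sharp cutoff $q_c=\nu\Lambda$, where
\begin{equation}\label{nu}
\nu=\nu(L,W)=\frac{m\,K'(m)}{d\,K'(l)},\qquad
\frac{K'(m)}{K(m)}=\frac bW,\qquad
l={\rm sn}\Big(\frac{K(m)L}{W},m\Big).
\end{equation}
Here $K(m)$ is the complete elliptic integral of modulus $m$, and
$K'(m)=K(\sqrt{1-m^2})$. After that we calculate the focus of a point source.

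Everything rests on an estimate that is uniform in $\delta$. The field can be very
large in the cylinder $Z=\{\rho<W,\ |z|<d\}$, which consists of the lens and the
mirror images of its halves $G^\pm=G\cap\{\pm z>0\}$ in the faces. Take a ball $B$
centered at the origin that contains the source and the set
$Z_1=\{\rho\le W_1,\ |z|\le d\}$, and let $\Omega=B\setminus\overline Z$. Let
$\|\cdot\|_X$ be the norm of $H^1(X)$, and let $\mathcal H$ consist of the
functions in $H^1(B)$ that vanish on $\Gamma$. Equation (\ref{helm}) means that
$u\in\mathcal H$ and
\begin{equation}\label{weak}
a(u,\phi)\equiv\int_B(\mu^{-1}\nabla u\cdot\nabla\bar\phi-k^2\epsilon u\bar\phi)
-\langle\mathcal Nu,\phi\rangle=f(\phi)\quad\text{for all }\phi\in\mathcal H .
\end{equation}
The outgoing Dirichlet-to-Neumann map $\mathcal N$ of the sphere $\partial B$ is
bounded from $H^{1/2}$ to $H^{-1/2}$ and obeys
${\rm Re}\langle\mathcal Nu,u\rangle\le0\le{\rm Im}\langle\mathcal Nu,u\rangle$
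\cite{ne}.

For $0<|z|<d$ let $u^R(x,z)=u(x,d\,{\rm sgn}\,z-z)$ be the reflection of $u$ in
the plane of the nearest face, and put $Ju=u-u^R$. Note that $Ju=0$ at $|z|=b$.
We use the norm
\begin{equation}\label{norm}
\|u\|_*^2=\|u\|_\Omega^2+\|Ju\|_{G^+}^2+\|Ju\|_{G^-}^2+\delta\|u\|_G^2 ,
\end{equation}
for which $\|u\|_B\le C\delta^{-1/2}\|u\|_*$. Let $a_\Omega$ be the part of $a$
that comes from $\Omega$ and $\partial B$. It does not depend on $\delta$. With
$[u,\phi]=\int_{G^+\cup G^-}(\nabla u\cdot\nabla\bar\phi-k^2u\bar\phi)$ we have
\begin{equation}\label{split}
a(u,\phi)=a_\Omega(u,\phi)+[u^R,\phi^R]-[u,\phi]+O(\delta\|u\|_G\|\phi\|_G).
\end{equation}
The estimate is as follows. {\it For all sufficiently small $\delta$, if
$|f(\phi)|\le F\|\phi\|_*$ for all $\phi\in\mathcal H$, then Eq.~(\ref{weak}) has
a unique solution, and}
\begin{equation}\label{stab}
\|u\|_*\le CF .
\end{equation}

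For $\delta>0$ a suitable phase factor makes $a$ coercive up to a compact term.
By the Fredholm alternative it is therefore enough to prove Eq.~(\ref{stab}) for
any solution. The device is symmetric under $z\to-z$, so we may assume that $u$ is
even or odd. The imaginary part of $a(u,u)=f(u)$ gives
\begin{equation}\label{loss}
Q^2\equiv\|u\|_M^2+\delta\|u\|_G^2\le CF\|u\|_* .
\end{equation}
Take a smooth real $\chi(x)$ equal to $1$ for $\rho\le W$ and to $0$ for
$\rho\ge W_1$. Define a test function $Tu\in\mathcal H$ by
\begin{equation}\label{test}
\begin{array}{c|ccc}
 & |z|<b & \ b<|z|<d\ & |z|>d\\ \hline
u\text{ odd}\ & u-2\chi u & u-2\chi u^R & u\\
u\text{ even}\ & \ u-2\chi Ju\ & u & u
\end{array}
\end{equation}
The first line has no jump at $|z|=d$ because $u(x,0)=0$. The second has no jump
at $z=0$ because $u(x,d)=u(x,-d)$. In $G$ the pair $(Tu,(Tu)^R)$ equals
$(-u,u^R-2u)$ in the odd case and $(2u^R-u,u^R)$ in the even case. In both cases
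$JTu=\pm Ju$ in $G$, $\|Tu\|_*\le C\|u\|_*$, and
\begin{equation}\label{square}
{\rm Re}\big([u^R,(Tu)^R]-[u,Tu]\big)=[Ju,Ju].
\end{equation}
Also $|a_\Omega(u,Tu-u)|\le C\|u\|_M\|u\|_\Omega$. Indeed, in the odd case
$\|Tu-u\|_\Omega\le C\|u\|_M$, and in the even case $Tu-u$ vanishes in
$\Omega\setminus M$. Since
${\rm Re}\,a_\Omega(u,u)\ge\|u\|_\Omega^2-C\|u\|_M^2-C\|u\|^2_{L^2(\Omega)}$,
the real part of $a(u,Tu)=f(Tu)$ gives
\[
\|u\|_*^2\le C(F+Q)\|u\|_*+C\|u\|_{L^2(\Omega)}^2+C\|Ju\|_{L^2(G)}^2 .
\]
Together with Eq.~(\ref{loss}) this yields
\begin{equation}\label{gard}
\|u\|_*\le C\big(F+\|u\|_{L^2(\Omega)}+\|Ju\|_{L^2(G)}\big).
\end{equation}

Suppose that Eq.~(\ref{stab}) fails. Then there are solutions with $\delta\to0$,
$F\to0$, and $\|u\|_*=1$. Along a subsequence $u\to u_0$ weakly in $H^1(\Omega)$
and $Ju\to w$ weakly in $H^1(G^\pm)$. Test Eq.~(\ref{split}) with a smooth
$\phi=\phi^R$ compactly supported in $(Z\cap\{z>0\})\setminus\Gamma$. The limit is
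$[w,\phi]=0$. Hence the even extension of $w$ across $z=b$ solves the Helmholtz
equation in this connected domain. It vanishes on the hole, and so does its normal
derivative, by evenness. By analyticity $w=0$ in $G^+$, and likewise in $G^-$.
This step is the reason why any hole suffices.

By Eq.~(\ref{loss}), $u_0=0$ in $M$. Thus $u_0$ is a weak solution of the vacuum
equation in the whole connected domain $\Omega$, and it vanishes there. By
Rellich's compactness theorem the right side of Eq.~(\ref{gard}) tends to zero.
This contradiction proves Eq.~(\ref{stab}).

We can now find the limiting field. Let $\mathcal H_0$ consist of the functions in
$H^1(\Omega)$ whose boundary values satisfy
\begin{equation}\label{glue}
\phi(x,d)=\phi(x,-d)\quad(\rho<W),\qquad \phi=\phi^R\quad(\rho=W,\ 0<|z|<d).
\end{equation}
{\it Let the source $f$ be a fixed bounded functional on $H^1(\Omega)$, for
example a sheet source in the object plane. Then $u$ converges weakly in
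$H^1(\Omega)$ to the unique $u_0\in\mathcal H_0$ such that}
\begin{equation}\label{limit}
a_\Omega(u_0,\phi)=f(\phi)\quad\text{for all }\phi\in\mathcal H_0 .
\end{equation}
{\it In particular, the limit does not depend on the radius $L$ of the holes.}

Indeed, $\|u\|_*$ is bounded by Eq.~(\ref{stab}), and the same test functions as
above show that $Ju\to0$ weakly in $H^1(G^\pm)$. Taking the traces of $Ju$ at
$\rho=W$ and on the two sides of $z=0$, we see that every weak limit $u_0$
satisfies Eq.~(\ref{glue}).

Let $\phi\in\mathcal H_0$ vanish near the two circles $\rho=W$, $|z|=b$. Take any
extension of $\phi$ in $H^1(B)$ and replace it in $G$ by its reflection. By
Eq.~(\ref{glue}) the result is still in $H^1(B)$. Multiply it inside $Z$ by a
smooth even function of $|z|-b$ that vanishes at $0$ and equals $1$ outside a
sufficiently small interval. This gives $\phi\in\mathcal H$ with $J\phi=0$ in $G$
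and with unchanged values in $\Omega$. Equation (\ref{split}) becomes
$f(\phi)=a_\Omega(u,\phi)-[Ju,\phi]+O(\delta^{1/2})$, whose limit is
Eq.~(\ref{limit}). Such $\phi$ are dense in $\mathcal H_0$, because circles have
zero capacity: one truncates a given function and multiplies it by logarithmic
cutoffs of the distance to the circles. Lastly, if $f=0$, the imaginary part of
Eq.~(\ref{limit}) with $\phi=u_0$ gives $u_0=0$ in $M$, and hence in $\Omega$. So
the limit is unique and the whole family converges.

Equations (\ref{glue}) and (\ref{limit}) say that the cylinder $Z$ is cut out of
space. Its two ends are joined to each other, and its side is folded onto itself.
Across the joined ends $u_0$ obeys the vacuum equation with the source $f$. Thus,
for a source in $z\le-d$ with free-space field $u_{\rm free}$,
\begin{equation}\label{image}
u_0(x,z)=u_{\rm free}(x,z-2d)+u_{\rm rim}(x,z),\qquad z>d,
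\end{equation}
where $u_{\rm rim}$ continues analytically through the disc $\rho<W$, $z=d$. Every
singularity of the object field inside this disc is reproduced exactly. The rim
restricts the field of view and adds a smooth wave, but it does not blur the
image.

Next we determine the resolution at small nonzero $\delta$. Let a hat denote the
Fourier transform in $x$. Put $\kappa=\sqrt{q^2-k^2}$, with ${\rm Im}\,\kappa<0$
for $|q|<k$, and $\langle q\rangle=\sqrt{q^2+k^2}$. Fix any
$S\in C_c^\infty(\mathbb R^2)$ and place in the object plane a sheet source of
density $s(x)=\Lambda^{3/2}S(\Lambda x)$. Its free field in that plane has the
transform $\hat s/2\kappa$. With this normalization
$\|s\|_{H^j}=O(\Lambda^{j+1/2})$ for $j\ge-1/2$. {\it The field in the image plane
is}
\begin{equation}\label{filter}
u(x,d)=\int_{|q|<q_c}\frac{\hat s(q)}{2\kappa}\,e^{iq\cdot x}
\frac{d^2q}{(2\pi)^2}+o(1)\quad\text{in }H^{1/2}(\rho<W),
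\end{equation}
{\it where $q_c=\nu\Lambda$ is given by Eq.~(\ref{nu}).} The integral is of order
one in this norm.

In the proof we may replace $\kappa$ in Eq.~(\ref{filter}) by $\langle q\rangle$.
This changes the integral by $o(1)$, since $|\hat s|\le C\Lambda^{-1/2}$ and
$\kappa^{-1}-\langle q\rangle^{-1}$ is locally integrable and $O(|q|^{-3})$. Fix a
real $\psi\in C_c^\infty(B)$ equal to $1$ near $Z_1$. Any density
$s'\in H^{-1/2}(\mathbb R^2)$ defines a source
$f(\phi)=\int_{z=-d}s'\psi\bar\phi$ with $F\le C\|s'\|_{H^{-1/2}}$. For an even
$\eta\in C_c^\infty(\mathbb R\setminus\{0\})$ put
\[
\hat s_\eta=\eta(|q|/\Lambda)\,\hat s,\qquad
\hat g_\eta=\hat s_\eta/2\langle q\rangle .
\]
Then $\|s-s_\eta\|^2_{H^{-1/2}}\le
C\int|1-\eta(|\xi|)|^2|\hat S(\xi)|^2|\xi|^{-1}d^2\xi$, which can be made
arbitrarily small with $\eta$ vanishing near $\pm\nu$. In view of
Eq.~(\ref{stab}), two statements remain to be proved. The source $s_\eta$ has the
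image $g_\eta+o(1)$ if $\eta$ is supported in $|\xi|<\nu$, and it has the image
$o(1)$ if $\eta$ is supported in $|\xi|>\nu$. In each case we construct a trial
field $v$ such that $\psi v\in\mathcal H$ and
\begin{equation}\label{trial}
a(\psi v,\phi)=\int_{z=-d}s_\eta\psi\bar\phi+o(1)\|\phi\|_*
\end{equation}
uniformly in $\phi\in\mathcal H$. Equation (\ref{stab}) then gives
$\|u-\psi v\|_*\to0$.

Both trial fields come from harmonic functions in the rectangle $|t|<W'$,
$0<y<b$. Here $y$ is the distance from a face of the lens, and $L'<W'$ are numbers
close to $L$ and $W$, to be chosen below. Let $m,l,\nu'$ be given by
Eq.~(\ref{nu}) with $L',W'$ in place of $L,W$. The Schwarz--Christoffel map
\begin{equation}\label{map}
\Theta=\alpha+i\beta=\frac{\pi}{2K(l)}\int_0^{p}
\frac{dp'}{\sqrt{(l^2-p'^2)(1-p'^2)}},\qquad
p={\rm sn}\Big(\frac{K(m)(t+iy)}{W'},m\Big),
\end{equation}
takes this rectangle onto $|\alpha|<\pi/2$, $0<\beta<\tau$. The part $|t|<L'$ of
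the base goes to $\beta=0$, and the rest of the base goes to $\alpha=\pm\pi/2$.
The other three sides go to $\beta=\tau$. The map is smooth up to the boundary
except at $t=\pm L'$, $y=0$, where its derivative has inverse square root
singularities. Let $\gamma=\Theta'(ib)$. The identity
${\rm sn}(\theta+iK')=1/(m\,{\rm sn}\,\theta)$ gives
\begin{equation}\label{gamma}
\tau=\frac{\pi K'(l)}{2K(l)},\qquad
\gamma=\frac{\pi mK(m)}{2W'K(l)},\qquad
\frac{\gamma}{2\tau}=\nu' .
\end{equation}
Note that $\nu'\to\nu$ as $(L',W')\to(L,W)$, also when $L=W$.

For an even $h\in C_c^\infty(\mathbb R\setminus\{0\})$ define the harmonic wave
packet
\begin{equation}\label{packet}
P_h(\alpha,\sigma)=\frac{2\gamma}{\pi}\sum_{n=1,3,5,\dots}
h\Big(\frac{n\gamma}{\Lambda}\Big)e^{-n\sigma}\cos n\alpha
=\Lambda\sum_{j\in\mathbb Z}(-1)^j\,
\check h_\sigma\Big(\frac{\Lambda(\alpha-\pi j)}{\gamma}\Big).
\end{equation}
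The second form follows by Poisson summation, $\check h_\sigma$ being the inverse
Fourier transform of $h(\xi)e^{-|\xi|\Lambda\sigma/\gamma}$. The packet vanishes
at $\alpha=\pm\pi/2$, and $\partial_\sigma P_h=-(\Lambda/\gamma)P_{|\xi|h}$.
Because $h$ vanishes near $0$, the second form gives, for every $N$,
\begin{equation}\label{decay}
|P_h|+\Lambda^{-1}|\nabla P_h|\le
C_N\Lambda(1+\Lambda|\alpha|+\Lambda\sigma)^{-N},
\qquad |\alpha|\le\pi/2,\ \sigma\ge0 .
\end{equation}

On the side $y=b$ we have $\alpha(t)=\gamma t+O(t^3)$, $|\alpha(t)|\ge c|t|$, and
$\partial_y\beta=\alpha'(t)$. After rescaling $t$, dominated convergence shows
that $P_h(\alpha(t),0)-\Lambda\check h_0(\Lambda t)\to0$ in $L^1(-W',W')$. Since
$|\cos\kappa t|\le\cosh kW'$ and $h(0)=0$, it follows that, uniformly in $q$,
\begin{equation}\label{top}
\int_{-W'}^{W'}P_h(\alpha(t),0)\cos\kappa t\,dt=h(|q|/\Lambda)+o(1).
\end{equation}
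The same holds with the weight $\alpha'(t)/\gamma$ in the integrand.

To return to three dimensions and to finite $k$ we use the transform
$\widetilde V=\int_{-W'}^{W'}V\cos\kappa t\,dt$ as a Fourier multiplier in $q$.
If $V(t,y)$ is harmonic and even in $t$, two integrations by parts give
\begin{equation}\label{res}
(\partial_y^2-\kappa^2)\widetilde V
=-2\,[\,\partial_tV\cos\kappa t+\kappa V\sin\kappa t\,]_{t=W'} .
\end{equation}
The operator on the left is the Fourier transform of $\Delta+k^2$. For the
functions $V$ used below, the side $t=W'$ corresponds to $\sigma\ge0$ and
$|\alpha|\ge c$. By Eq.~(\ref{decay}) the right side of Eq.~(\ref{res}) is then
$O(\Lambda^{-\infty})\langle q\rangle$, where $O(\Lambda^{-\infty})$ means
$O(\Lambda^{-N})$ for every $N$.

We also need two facts about supports. Let $E(t)$ be an even, compactly supported
distribution with cosine transform $\widetilde E(\kappa)$.

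(a) If $E$ is supported in $|t|\le t_0$, the convolution kernel of the multiplier
$\widetilde E$ is supported in $\rho\le t_0$. This follows from the Paley--Wiener
theorem, since $\cos\kappa t$ is entire in $q$ and
$|{\rm Im}\,\kappa|\le|{\rm Im}\,q|+k$.

(b) If $E$ is supported in $|t|\ge t_0$, the kernel of the multiplier
$({\rm Re}\,\kappa)\widetilde E$ is supported in $\rho\ge t_0$. For smooth $E$
this kernel is
\[
\frac1{2\pi}\int_0^\infty\kappa^2\widetilde E(\kappa)\,
J_0\big(\rho\sqrt{\kappa^2+k^2}\big)\,d\kappa .
\]
The Bessel factor is even and entire in $\kappa$, of exponential type $\rho$, and
bounded on the real axis. It is thus the transform of a distribution supported in
$|t|\le\rho$, while $\kappa^2\widetilde E$ is the transform of $-E''$. So the
integral vanishes for $\rho<t_0$. The general case follows by smoothing $E$.

Suppose first that $\eta$ is supported in $|\xi|<\nu$. Choose $L'<L$ and $W'<W$ so
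that it is still supported in $|\xi|<\nu'$, and take $h=\eta/2|\xi|$. For $|z|<b$
put
\begin{equation}\label{pass}
V(t,z)=P_h\big(\alpha,(\beta-\tau)\,{\rm sgn}\,z\big),\qquad y=b-|z|,\qquad
\hat v=\Lambda^{-1}\widetilde V\hat s .
\end{equation}
By Schwarz reflection $V$ is harmonic across $z=0$. On the faces it vanishes for
$|t|>L'$. By (a), for large $\Lambda$ the field $v$ vanishes on $\Gamma$ and in a
neighborhood of $\rho\ge W$. By Eq.~(\ref{res}), $r=(\Delta+k^2)v$ is
$O(\Lambda^{-\infty})$ in $L^2(G)$. Equation (\ref{top}) gives
\begin{equation}\label{data}
g\equiv v(\cdot,0)=g_\eta+o(1)\ \text{in }H^{1/2},\qquad
g_1\equiv\partial_zv(\cdot,0)=s_\eta/2+o(1)\ \text{in }H^{-1/2}.
\end{equation}
The field grows toward the back face. However, by Eq.~(\ref{gamma}) all harmonics
in Eq.~(\ref{packet}) have $n\tau\le(1/2-c)\Lambda$. The Dirichlet integral is
conformally invariant, so
\begin{equation}\label{size}
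\delta^{1/2}\|v\|_G\le C\Lambda^C\delta^{\,c}\to0 .
\end{equation}

Extend $v$ to $b<|z|<d$ by $v=v^R$, and to $|z|>d$ by
$\hat v=\hat g\,e^{-\langle q\rangle(|z|-d)}$. The $L^2$ norm of $v$ in $|z|>d$
tends to zero. There $(\Delta+k^2)v=2k^2v$. This term, and the terms containing
$\nabla\psi$ after an integration by parts, contribute $o(1)\|\phi\|_\Omega$ to
$a(\psi v,\phi)$. The last term of Eq.~(\ref{split}) is $o(1)\|\phi\|_*$ by
Eq.~(\ref{size}). Since $J\phi$ vanishes on the faces, the two brackets in
Eq.~(\ref{split}) give
\[
-[v,J\phi]=\int_Gr\,\overline{J\phi}
+\int g_1(x)\,\big(\bar\phi(x,-d)-\bar\phi(x,d)\big)\,d^2x .
\]
Writing $\langle D\rangle$ for the multiplier $\langle q\rangle$, we obtain
\[
a(\psi v,\phi)=\int_{z=-d}(\langle D\rangle g+g_1)\psi\bar\phi
+\int_{z=d}(\langle D\rangle g-g_1)\psi\bar\phi+o(1)\|\phi\|_* .
\]
By Eq.~(\ref{data}) this is Eq.~(\ref{trial}). Hence the image is $g_\eta+o(1)$.

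Suppose now that $\eta$ is supported in $|\xi|>\nu$. Choose $L'>L$ and $W'>W$ so
that it is supported in $|\xi|>\nu'$, and take $h=\eta/2\xi^2$. All harmonics now
have $n\tau\ge(1/2+c)\Lambda$. In the vacuum layer $-d<z<-b$ put
\begin{equation}\label{stop}
V=P_h(\alpha,\tau-\beta)-P_h(\alpha,\tau+\beta),\qquad y=-b-z,\qquad
\hat v=\Lambda^{-2}({\rm Re}\,\kappa)\widetilde V\hat s .
\end{equation}
Since $V=0$ on the whole base $y=0$, we may set $v=0$ for $z>-b$. Let $g$ and
$g_1$ be the values of $v$ and $\partial_yv$ at $y=b$. By Eqs.~(\ref{decay}) and
(\ref{top}) they have the asymptotic forms given in Eq.~(\ref{data}). For $z<-d$
set $\hat v=\hat g\,e^{\langle q\rangle(z+d)}$.

In the rectangle $|\alpha|+\tau-\beta\ge c|t|$, so Eq.~(\ref{decay}) gives
$|\widetilde V|\le C$ and $\|v\|_{L^2(\mathbb R^3)}=O(\Lambda^{-1/2})$. As before,
Green's formula yields
\begin{equation}\label{green}
a(\psi v,\phi)=\int_{z=-d}(\langle D\rangle g+g_1)\psi\bar\phi
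-\int_{z=-b}\partial_yv\,\psi\bar\phi
-\int_{-d<z<-b}r\psi\bar\phi+o(1)\|\phi\|_\Omega ,
\end{equation}
where $r=(\Delta+k^2)v$ in the layer. By Eq.~(\ref{res}) and (b), $r$ is supported
in $\rho>W$ and is $O(\Lambda^{-\infty})$ in $L^2$. The third integral is
therefore $o(1)\|\phi\|_\Omega$.

In the second integral we divide $\partial_yV(t,0)$ into the parts with $|t|<L'$
and $|t|>L'$. Their $L^1$ norms are conformally invariant, so they can be read
from Eqs.~(\ref{packet}) and (\ref{decay}). They are
$O(\Lambda^C\delta^{1/2+c})$ and $O(\Lambda^{-\infty})$, respectively. The first
part contributes $O(\Lambda^C\delta^{1/2+c})\|\phi\|_B=o(1)\|\phi\|_*$. By (b),
the second part produces a function supported in $\rho>L$. There the trace of
$\phi$ either vanishes, on $\Gamma$, or is controlled by $\|\phi\|_\Omega$. Thus
Eq.~(\ref{green}) reduces to Eq.~(\ref{trial}), and the image is $o(1)$. This
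completes the proof of Eq.~(\ref{filter}).

We turn to the smearing of the focus. {\it Let a point source with the free field
$e^{ikR}/R$ be placed at ${\bf r}_0=(0,-d)$. For any fixed $A$, uniformly in
$\rho\le A/\Lambda$ and $|\zeta|\le A/\Lambda$,}
\begin{equation}\label{psf}
u(x,d+\zeta)=\int_0^{q_c}J_0(q\rho)\,e^{-q\zeta}\,dq+o(\Lambda).
\end{equation}

A point source is too singular for Eq.~(\ref{filter}), so we need a pointwise
bound. Let $B^+$ and $\Omega^+$ be the parts of $B$ and $\Omega$ with $z>b$.
Suppose that $U$ solves the Helmholtz equation in $B^+$, with
$\|U\|_{\Omega^+}\le C$ and $\|U\|_{B^+}\le C/\delta$. We claim that
\begin{equation}\label{point}
|U(x,d+\zeta)|\le C_A\Lambda^{1/2}\qquad(\rho,|\zeta|\le A/\Lambda).
\end{equation}
The function $r=(\Delta+k^2)(\psi U)$ is bounded in $L^2(z>b)$, because
$\nabla\psi$ is supported in $\Omega$. Let $r_1(q)$ be the $L^2$ norm of
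$\hat r(q,z)$ in $z$. For $|q|\le2k$, integration of the equation
$(\partial_z^2-\kappa^2)\widehat{\psi U}=\hat r$ from large $z$ gives
$|\widehat{\psi U}|\le Cr_1$. For $|q|>2k$ it gives
\[
\widehat{\psi U}(q,z)=U_1(q)e^{-\kappa(z-d)}+O(\kappa^{-3/2}r_1).
\]
The terms with $r_1$ have bounded integrals over $q$. The trace theorem at $z=d$
and at $z=b$ gives $\int\kappa|U_1|^2d^2q\le C$ and
$\int\kappa|U_1|^2e^{2\kappa b}d^2q\le C\delta^{-2}$. We use the Cauchy--Schwarz
inequality with the first bound for $\kappa<2\Lambda/b$ and with the second for
$\kappa>2\Lambda/b$. The result is Eq.~(\ref{point}). Its mirror image holds near
${\bf r}_0$.

Let $u$ be the field of the point source, and let $v_f$ be the field of a source
$f$ located in $z\ge b$. By reciprocity, $\int fu=4\pi v_f({\bf r}_0)$. If $f$ has
unit norm as a functional on $H^1(\Omega^+)$, Eqs.~(\ref{stab}) and (\ref{point})
give $|v_f({\bf r}_0)|\le C\Lambda^{1/2}$. If $f$ has unit norm on $H^1(B^+)$,
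then $F\le C\delta^{-1/2}$ and $|v_f({\bf r}_0)|\le C\|v_f\|_B\le C/\delta$. By
duality $\|u\|_{\Omega^+}\le C\Lambda^{1/2}$ and $\|u\|_{B^+}\le C/\delta$. So
Eq.~(\ref{point}) applies to $\Lambda^{-1/2}u$. The functions
$\Lambda^{-1}u(X/\Lambda,d+Y/\Lambda)$ are therefore locally bounded. They solve
the Helmholtz equation with wave number $k/\Lambda$. Along subsequences they
converge locally uniformly to a function $\Phi(X,Y)$ that is harmonic in all space
and has a finite Dirichlet integral over $Y>0$.

To identify $\Phi$, take for $f$ the sheet $\Lambda^{3/2}S(\Lambda x)$ in the
plane $z=d$. By the mirror image of Eq.~(\ref{filter}) and the embedding
$H^{1/2}\subset L^4$,
\[
\Lambda^{-1/2}v_f(X/\Lambda,-d)\to\int_{|\xi|<\nu}\frac{\hat S(\xi)}{2|\xi|}
e^{i\xi\cdot X}\frac{d^2\xi}{(2\pi)^2}
\]
locally in $L^4$. By Eq.~(\ref{point}) and interior regularity the convergence is
locally uniform. Setting $X=0$ and using reciprocity for all $S$, we find
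$\Phi(X,0)=\int_0^\nu J_0(\xi|X|)d\xi$. The difference between $\Phi$ and
$\int_0^\nu J_0(\xi|X|)e^{-\xi Y}d\xi$ is then harmonic and odd in $Y$, with a
square integrable gradient. It must vanish, which proves Eq.~(\ref{psf}).

The dependence of the focus on the size of the lens is easier to see in another
form of Eq.~(\ref{nu}). We use the classical identities \cite{ww}
$2mK'(m)/\pi=\vartheta_4^2(0,Q_0)$ for the nome $Q_0=e^{-\pi K(m)/K'(m)}$,
$\vartheta_4(0,Q_0)=\prod_{j\ge1}(1-Q_0^j)/(1+Q_0^j)$, and
$\pi/2K'(l)={\rm agm}(1,l)$, where agm is the arithmetic--geometric mean. They
give
\begin{equation}\label{law}
q_c=\frac{\ln(1/\delta)}{d}\;{\rm agm}(1,l)\,
\prod_{j=1}^\infty\tanh^2\frac{\pi jW}{d}.
\end{equation}
The first factor is the cutoff of the infinite slab. The second describes the
diaphragms and equals $1$ in their absence. The product describes the rim. The
wavelength and the material and width of the barrel do not enter at this order.

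The product is about $0.99$ at $W=d$ and $0.83$ at $W=d/2$. Thus a lens whose
diameter equals its thickness already has most of the resolution of the infinite
slab. For a narrow lens the product falls as $(2d/W)e^{-\pi d/4W}$. The diaphragms
do much less harm. For a wide lens $l\to\tanh(\pi L/d)$, and for $L\ll d$ their
factor is approximately $\pi/[2\ln(4d/\pi L)]$. Holes of radius $d/100$ still
leave about one third of the resolution.

Let us compare these results with earlier work. The Kirchhoff calculation
\cite{po} gives the intensity $k^2$ at the focus and a width of order $1/k$, and
an aperture would increase this width. Equation (\ref{psf}) gives the intensity
$q_c^2$ and a width of order $1/q_c$, which tends to zero for every aperture.
There is no contradiction, because the limits are taken in the opposite order
\cite{ku}. Along the axis Eq.~(\ref{psf}) reduces to $(1-e^{-q_c\zeta})/\zeta$,
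which has no maximum, so the sharp focusing is transverse only. As
$L=W\to\infty$, Eq.~(\ref{law}) turns into the law of Ref.~\cite{sm}. The recent
closed-form point spread functions for complex-frequency illumination \cite{ko}
also concern the infinite slab.

Superlensing has been proved for the infinite slab and the coated cylinder in the
quasistatic limit \cite{mi}, and for closed shells with spatially varying
parameters at finite frequency \cite{ng}. The cancellation of a layer by its
mirror image is due to Pendry and Ramakrishna \cite{pr}. Equations (\ref{glue})
and (\ref{limit}) show what happens when that layer has an edge. The disappearance
of the diaphragms is related to cloaking by anomalous resonance \cite{mn}.

Several of our tools are borrowed. The difference $u-u^R$ comes from Nguyen's
reflection method \cite{ng}. The test functions (\ref{test}) are of the type used
in the T-coercivity method \cite{bo}, applied here at the critical contrast $-1$.
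Trial fields were used for anomalous resonance in Ref.~\cite{kl}. Fact (a) is the
usual finite propagation speed argument \cite{cg}. Ratios of elliptic integrals
similar to Eq.~(\ref{nu}) govern the eigenvalues of truncated convolution
operators with analytic kernels \cite{wi}.

Our proof needs the absorption in the barrel and the mirror symmetry of the
device. It does not cover a bare LHM block or a source inside $Z$. Equation
(\ref{law}) is the leading term near the axis. We have not estimated the
remainder, and because $\Lambda$ grows slowly, small holes or large $kd$ may
require extremely small losses.

We have also not treated the vector problem in three dimensions. For a long bar,
with $x\in\mathbb R$, Eq.~(\ref{helm}) is the exact Maxwell problem for an
electric field along the bar. Without diaphragms it covers the other polarization
as well. The proofs of Eqs.~(\ref{limit}) and (\ref{filter}) carry over to this
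case with the same $q_c$. One takes $s=\Lambda S(\Lambda x)$ with $\int S=0$,
inserts the factor $|q|/\Lambda$ in the multipliers of (b) and Eq.~(\ref{stop}),
and uses $h=\eta/2|\xi|^3$ in the latter. The Bessel function in (b) becomes a
cosine.

In summary, a Veselago lens of any finite radius in an absorbing barrel reproduces
the singularities of an object exactly as the loss tends to zero, even through a
pair of pinholes. At small loss its focus is given by Eq.~(\ref{psf}), and the
whole leading-order effect of the rim and of the diaphragms is contained in the
two factors of Eq.~(\ref{law}).

\end{document}
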